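\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Gen}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\mathsf{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Admissible limits of one-parameter semigroups]{Admissible limits of one-parameter semigroups in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the elements of any one-parameter semigroup of holomorphic self-maps of the unit ball of $\C^n$ have admissible limits outside one exceptional set, whose Hausdorff codimension in the sphere is at least a positive constant depending only on $n$. The convergence is uniform for all $t\ge0$. Hence, outside this set, the boundary trajectories are continuous and obey the Denjoy--Wolff Theorem. No boundary regularity is assumed. In the disk, angular limits are known to exist at every point. For $n\ge2$ we show that this fails, even for generic semigroups, as do uniform convergence to the identity and continuity at boundary fixed points. As an application, we prove that all starlike mappings of the ball belong to a common Hardy space.
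\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\B$ be the unit ball of $\C^n$ and $\Sp:=\partial\B$. A \emph{one-parameter semigroup} in $\B$ is a family $(\phi_t)_{t\ge0}$ of holomorphic self-maps of $\B$ such that $\phi_0=\id$, $\phi_{t+s}=\phi_t\circ\phi_s$, and $\phi_t\to\id$ locally uniformly as $t\to0$.

For $n=1$ such maps behave much better on the boundary than general univalent functions; see \cite{CDP,Gum} and the monograph \cite{BCDbook}. The proofs use the K\oe nigs function and the boundary theory of conformal mappings, which are not available in several variables. The known results for $n\ge2$ concern points at which a Julia-type condition is assumed, namely regular fixed points \cite{BCD,BS,AR} and regular contact points \cite{AB}. In this paper we study the boundary behaviour of an \emph{arbitrary} semigroup in $\B$, without any such assumption.

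\subsection{Preliminaries}
Put $\delta(\zeta):=1-|\zeta|^2$. A map has an \emph{admissible limit} at $\sigma\in\Sp$ if it has a limit as $\zeta\to\sigma$ within each Kor\'anyi region
$$\Gamma_R(\sigma):=\{\zeta\in\B:\ |1-\langle\zeta,\sigma\rangle|<R\,\delta(\zeta)\},\qquad R>1.$$
By $\dim$ we mean the Euclidean Hausdorff dimension, so that $\dim\Sp=2n-1$. The surface measure on $\Sp$ is denoted by $m$.

The Kobayashi metric is $|v|_\B^2:=|v|^2/\delta+|\langle v,\zeta\rangle|^2/\delta^2$, the Levi form of $-\log\delta$. We use the same symbol for the dual norm on $(1,0)$-covectors. For vector-valued $F$ we set $|dF|_\B:=\max_j|dF_j|_\B$. By the Schwarz Lemma, for any holomorphic $F$ and any holomorphic $\phi:\B\to\B$,
\begin{equation}\label{schwarz}
|d(F\circ\phi)|_\B\le|dF|_\B\circ\phi;\qquad\text{in particular,}\quad |d\phi|_\B\le(\delta\circ\phi)^{1/2}.
\end{equation}
We refer to \cite{Rudin} for the geometry of the ball.

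A holomorphic vector field $G$ acts on $C^1$ functions by $Gu:=\sum_jG_j\,\partial u/\partial\zeta_j$. Thus the derivative of a real function $u$ along the trajectories of $G$ is $2\Re Gu$.

\begin{result}[\cite{Ab92,AERS}]\label{A}
Every one-parameter semigroup in $\B$ is the semiflow of a holomorphic vector field $G$, called its infinitesimal generator. A holomorphic vector field $G$ in $\B$ is an infinitesimal generator if and only if
\begin{equation}\label{gen}
\Re\langle G(\zeta),\zeta\rangle\le\delta(\zeta)\Re\langle G(0),\zeta\rangle\quad\text{for all }\zeta\in\B.
\end{equation}
\end{result}

The set $\Gen$ of all generators is therefore a convex cone, closed under locally uniform convergence. It is invariant under pull-backs by automorphisms of $\B$. We put $\|G\|:=\max_{|\zeta|\le1/2}|G(\zeta)|$.

\begin{result}[Denjoy--Wolff Theorem, see \cite{Ab89}]
If $(\phi_t)$ has no common fixed point in $\B$, then $\phi_t$ converges locally uniformly, as $t\to+\infty$, to a point $\tau\in\Sp$, called the Denjoy--Wolff point.
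\end{result}

Our starting point is the following theorem of Gumenyuk, which completes earlier work of Contreras, D\'iaz-Madrigal and Pommerenke \cite{CDP}.

\begin{result}[\cite{Gum}]\label{C}
Let $(\phi_t)$ be a one-parameter semigroup in the unit disk. Then:
\begin{itemize}
\item[(a)] the maps $\phi_t$ have angular limits at every boundary point, locally uniformly in $t$;
\item[(b)] $\sup|\phi_t-\id|\to0$ as $t\to0$;
\item[(c)] the maps $\phi_t$ have unrestricted limits at all boundary fixed points of the semigroup, including a boundary Denjoy--Wolff point.
\end{itemize}
\end{result}

The sharp rate in (b) is $O(\sqrt t\,)$, see \cite{CGR}.

\subsection{Main results}
For each fixed $t$, Kor\'anyi's version of Fatou's theorem gives admissible limits of $\phi_t$ almost everywhere. It says nothing about dependence on $t$. Moreover, the exceptional set of a bounded holomorphic function can have full dimension: consider $(1-f)^i$, where $f$ peaks on a set of dimension $2n-1$, see \cite{Hen}.

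Our main result, Theorem~\ref{main}, states that \emph{for every semigroup in $\B$ there is a set $E\subset\Sp$ with $\dim E\le2n-1-\varepsilon_n$ outside which all the maps $\phi_t$ have admissible limits, uniformly in $t\in[0,+\infty)$}. Here $\varepsilon_n>0$ depends only on $n$. Consequently, every $\sigma\notin E$ is the initial point of a continuous trajectory $t\mapsto\phi_t(\sigma)$, and \emph{the Denjoy--Wolff Theorem holds on $\overline\B\setminus E$}. The closest earlier result we know of is due to Abate and Bracci \cite{AB}, who proved continuity of the trajectory of a regular contact point for as long as it remains one.

For $n\ge2$ an exceptional set is unavoidable. Example~\ref{ex} is a single semigroup for which \emph{all three assertions of Theorem~\ref{C} fail}. By Theorem~\ref{generic}, for a generic semigroup radial limits fail to exist on a dense $G_\delta$-set containing an $(n-1)$-dimensional sphere. Assertion (b) does survive if the supremum norm is replaced by the Bloch norm (Proposition~\ref{bloch}). We do not determine the largest possible dimension of the exceptional set. It lies between $n-1$ and $2n-1-\varepsilon_n$, and our $\varepsilon_n$ comes from a compactness argument.

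The proof of Theorem~\ref{main} has two parts. In Section~\ref{Sresc} we show that, outside a set of positive codimension, a generator looks at most scales like a constant field transversal to the complex tangent space. In Section~\ref{Slim} we show, by examining the maximum points of a weighted gradient, that each such scale reduces the gradient by a fixed factor. The resulting estimate, Theorem~\ref{decay}, also applies to linearizing maps. In Section~\ref{Sstar} we use it to show that starlike mappings of $\B$ have finite admissible limits outside a set of positive codimension and belong to a Hardy space $H^p$ with $p=p(n)>0$.

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $n$. Further dependence is shown by subscripts.

\section{Rescaling infinitesimal generators at the boundary}\label{Sresc}

\subsection{Siegel coordinates and compactness}
We use the coordinates
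$$z:=\frac{1-\zeta_1}{1+\zeta_1},\qquad w:=\frac{(\zeta_2,\dots,\zeta_n)}{1+\zeta_1}.$$
In these coordinates the origin becomes $(1,0)$, the point $-e_1$ goes to infinity, and
$$\B=\{\rho>0\},\qquad\rho:=\Re z-|w|^2,\qquad\delta=\frac{4\rho}{|1+z|^2}.$$
We write $G=a\,\partial_z+\sum_lb_l\,\partial_{w_l}$.

Estimates of the following kind, and the resulting compactness, are known; see \cite{GHK,BES}. We include a proof of the version we need.

\begin{lemma}\label{growth}
Every $G\in\Gen$ satisfies
\begin{equation}\label{gr}
|\langle G(\zeta),\zeta\rangle|\le C\|G\|\,\delta(\zeta)^{-1},\qquad|G(\zeta)|\le C\|G\|\,\delta(\zeta)^{-3/2}.
\end{equation}
In particular, $\K:=\{G\in\Gen:\|G\|=1\}$ is compact. Moreover,
\begin{equation}\label{slice}
a(z,0)=z\Re a(1,0)+i\Im a(1,0)+(1-z^2)P(z),
\end{equation}
where $P$ is holomorphic in $\{\Re z>0\}$, $\Re P\ge0$, and $|P(1)|\le C\|G\|$.
\end{lemma}

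\begin{proof}
Let $\sigma\in\Sp$ and $g(\lambda):=\langle G(\lambda\sigma),\sigma\rangle$. By \eqref{gen},
$$g(\lambda)=g(0)-\overline{g(0)}\lambda^2-\lambda P_0(\lambda),$$
where $\Re P_0\ge0$ and $P_0(0)=-g'(0)$. This gives the first estimate in \eqref{gr}. For $\sigma=e_1$ it also gives \eqref{slice}, because $a(z,0)=-\frac12(1+z)^2g(\lambda)$ with $\lambda=(1-z)/(1+z)$.

Now let $|\zeta|\ge1/2$ and let $v\perp\zeta$ be a unit vector. The mean value of $\lambda\langle G(\zeta+\lambda v),\zeta+\lambda v\rangle$ over the circle $|\lambda|^2=\delta(\zeta)/2$ equals $|\lambda|^2\langle G(\zeta),v\rangle$. Hence the first estimate implies the second.
\end{proof}

Identify $\Sp\setminus\{-e_1\}$ with the Heisenberg group $H=\R\times\C^{n-1}$. The element $\sigma=(y,v)$ corresponds to the boundary point $(|v|^2+iy,v)$ and to the automorphism
$$T_\sigma(z,w):=(z+2\langle w,v\rangle+|v|^2+iy,\ w+v).$$
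The product is defined by $T_{\sigma\cdot\eta}=T_\sigma\circ T_\eta$. Lebesgue measure on $H$ is invariant under left and right translations. The gauge $|\sigma|_H:=(|v|^4+y^2)^{1/4}$ is subadditive, and $|\sigma^{-1}\cdot\sigma'|_H$ is a distance. Put $H_r:=\{|\sigma|_H\le r\}$.

The dilation $D(z,w):=(z/16,w/4)$ acts on $H$ as well, with $|D\sigma|_H=|\sigma|_H/4$. Set
$$A_{\sigma,k}:=T_\sigma\circ D^k,\qquad G_{\sigma,k}:=A_{\sigma,k}^*G.$$
Then $(G_{\sigma,k})_{\eta,l}=G_{\sigma\cdot D^k\eta,\,k+l}$.

The model field is $V:=\partial_z$, for which $V_{\sigma,k}=16^kV$. For $G\in\Gen\setminus\{0\}$ define
$$\beta(G):=\min_{\lambda\in\C}\frac{\|G-\lambda V\|}{\|G\|}\in[0,1].$$
The function $(\eta,G)\mapsto\beta(G_{\eta,0})$ is continuous on the compact set $H_3\times\K$ and vanishes wherever $\beta(G)=0$. Hence for each $\theta>0$ there is $C_\theta\ge1$ such that
\begin{equation}\label{compare}
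\beta(G_{\sigma',k})\le\theta+C_\theta\,\beta(G_{\sigma,k})\qquad\text{whenever }|\sigma^{-1}\cdot\sigma'|_H\le3\cdot4^{-k}.
\end{equation}

\subsection{Most rescalings are close to the model}

\begin{lemma}\label{ae}
Let $G\in\Gen\setminus\{0\}$. As $k\to\infty$, the functions $\sigma\mapsto\beta(G_{\sigma,k})$ tend to $0$ locally in measure on $H$.
\end{lemma}

\begin{proof}
Put $p=p_G:=2G\rho=a-2\langle b,w\rangle$. This function is real-analytic and $\partial p/\partial\bar w_l=-2b_l$. Hence $p\not\equiv0$, and $p$ is constant only if $G\in\C V$. The corresponding function for the field $16^{-k}G_{\sigma,k}$ is $p\circ A_{\sigma,k}$.

Apply \eqref{slice} to $T_{(0,v)}^*G$. It shows that $z\mapsto p(T_{(0,v)}(z,0))$ is a quotient of bounded holomorphic functions in $\{\Re z>0\}$. By real-analyticity, this function vanishes identically only for $v$ in a null set. By the theorems of Fatou and F. and M.~Riesz, the limit
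$$p^*(\sigma):=\lim_{x\to+0}p(T_\sigma(x,0))$$
exists in $\C\setminus\{0\}$ for almost every $\sigma\in H$.

Each point of the domain has the form $q=T_\eta(x,0)$ with $x>0$, and
$$p(A_{\sigma,k}(q))=p\big(T_{\sigma\cdot D^k\eta}(16^{-k}x,0)\big).$$
Right translations preserve Lebesgue measure and act continuously with respect to local convergence in measure. Therefore, for fixed $q$, these functions of $\sigma$ tend to $p^*$ locally in measure. So every sequence of indices $k\to\infty$ has a subsequence along which, for almost every $\sigma$, we have $p\circ A_{\sigma,k}\to p^*(\sigma)\ne0$ on a countable dense set of points $q$.

Fix such a $\sigma$, and let $G_\infty\in\K$ be any limit point of $G_{\sigma,k}/\|G_{\sigma,k}\|$ along this subsequence. Choose $q_0$ in the dense set with $p_{G_\infty}(q_0)\ne0$. Then $p_{G_\infty}(q)/p_{G_\infty}(q_0)=1$ on the dense set, so $\beta(G_\infty)=0$. Thus $\beta(G_{\sigma,k})\to0$ almost everywhere along the subsequence, which proves the lemma.
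\end{proof}

Compactness of $\K$ improves this to an exponential estimate. We regard successive rescalings as a Markov chain, an idea borrowed from Furstenberg's work on fractal measures \cite{Fur}.

\begin{proposition}\label{LD}
Let $\theta>0$ and $G\in\Gen\setminus\{0\}$. For $N\ge1$ put
$$E_N:=\Big\{\sigma\in H_{1/3}:\ \sum_{k=1}^N\beta(G_{\sigma,k})>\theta N\Big\}.$$
Then the $4^{-N}$-neighbourhood of $E_N$ in the gauge distance has measure at most $Ce^{-cN}$, where $C,c>0$ depend only on $n$ and $\theta$.
\end{proposition}

\begin{proof}
Let $\eta_1,\eta_2,\dots$ be independent and uniformly distributed in $H_1$. The points $\sigma_k:=\eta_1\cdot D\eta_2\cdots D^{k-1}\eta_k$ converge to a random point $\sigma_\infty$, and $|\sigma_k^{-1}\cdot\sigma_\infty|_H\le\frac43\,4^{-k}$. We have $\sigma_\infty=\eta_1\cdot\eta'$, where $\eta'\in H_{1/3}$ is independent of $\eta_1$. Hence the law of $\sigma_\infty$ has a bounded, compactly supported density, which is a positive constant on $H_{2/3}$.

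The fields $X_k:=G_{\sigma_k,k}/\|G_{\sigma_k,k}\|$ form a Markov chain in $\K$ starting at $G/\|G\|$, because $X_{k+1}$ is the normalization of $(X_k)_{\eta_{k+1},1}$. Its transition operator $\Pi$ maps $C(\K)$ into itself. By Lemma~\ref{ae}, $\mathbb E\,\beta(G_{\sigma_\infty,k})\to0$. By \eqref{compare} it follows that $\Pi^k\beta\to0$ at every point of $\K$.

We claim that $L^{-1}\sum_{k=1}^L\Pi^k\beta\to0$ \emph{uniformly} on $\K$. Otherwise there are starting points and lengths $L\to\infty$ for which these averages stay bounded away from zero. The corresponding averages of the laws of $X_1,\dots,X_L$ have a weak limit point $\mu$. It is a $\Pi$-invariant probability measure with $\int\beta\,d\mu>0$. But $\int\beta\,d\mu=\int\Pi^k\beta\,d\mu\to0$ by dominated convergence, a contradiction.

Put $\theta':=\theta/(2C_{\theta/2})$ and fix $L$ such that the above average is at most $\theta'/4$ on $\K$. Let $Y_j\in[0,1]$ be the mean of $\beta(X_k)$ over $(j-1)L<k\le jL$. Since $e^Y\le1+2Y$ on $[0,1]$, the Markov property gives
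$$\mathbb E\,e^{Y_1+\dots+Y_J}\le e^{\theta'J/2}.$$
If $\sigma_\infty$ lies within $4^{-N}$ of $E_N$, then $\sum_{k=1}^N\beta(X_k)>\theta'N$ by \eqref{compare}. Taking $J:=\lceil N/L\rceil$, we see that this event has probability at most
$$e^{\theta'J/2-\theta'N/L}\le e^{\theta'/2}e^{-\theta'N/(2L)}.$$
The neighbourhood in question lies in $H_{2/3}$, so the proposition follows.
\end{proof}

\section{Admissible limits of one-parameter semigroups}\label{Slim}

\subsection{Statement of results}

\begin{theorem}\label{main}
For every $n\ge1$ there is $\varepsilon_n>0$ with the following property. For any one-parameter semigroup $(\phi_t)$ in $\B$ there exists a set $E\subset\Sp$ with $\dim E\le2n-1-\varepsilon_n$ such that for each $\sigma\in\Sp\setminus E$:
\begin{itemize}
\item[(i)] every $\phi_t$ has an admissible limit $\phi_t(\sigma)$, and for each $R>1$,
$$\sup_{t\ge0}|\phi_t(\zeta)-\phi_t(\sigma)|=O\big(\delta(\zeta)^{1/32}\big),\qquad\zeta\in\Gamma_R(\sigma);$$
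\item[(ii)] the trajectory $t\mapsto\phi_t(\sigma)$ is H\"older continuous on $[0,+\infty)$;
\item[(iii)] if $\phi_t\to\tau\in\overline\B$ pointwise in $\B$ as $t\to+\infty$, then $\phi_t(\sigma)\to\tau$.
\end{itemize}
\end{theorem}

We deduce this from the next two statements. With $W\equiv1$, the first one says that if $F$ and $GF$ are both Bloch functions, then $|dF|_\B$ decays at a power rate outside a small set that depends only on $G$.

\begin{theorem}\label{decay}
There is $\varepsilon_n>0$ such that for each $G\in\Gen\setminus\{0\}$ there exists a Borel function $\Lambda:\Sp\to[1,+\infty]$ satisfying
$$\dim\{\Lambda=+\infty\}\le2n-1-\varepsilon_n,\qquad m\{\Lambda>s\}\le Cs^{-\varepsilon_n}\quad(s\ge1),$$
with the following property. Let $F:\B\to\C$ be holomorphic, let $W>0$ be of class $C^1$, and let $M\ge\|G\|$. Suppose that
$$|dF|_\B\le W,\qquad|d(GF)|_\B\le MW,\qquad|GW|\le MW\qquad\text{in }\B.$$
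Then for all $\sigma\in\Sp$ and $R>1$,
\begin{equation}\label{dec}
|dF|_\B\le C_R\,\Lambda(\sigma)\,\frac M{\|G\|}\,\delta^{1/8}\,W\qquad\text{in }\Gamma_R(\sigma).
\end{equation}
\end{theorem}

\begin{proposition}\label{bloch}
If $G$ generates $(\phi_t)$, then $|d(\phi_{t+s}-\phi_t)|_\B\le C(s\|G\|)^{1/4}$ in $\B$ for all $s,t\ge0$.
\end{proposition}

\subsection{Critical points of the weighted gradient}
Let $(\cdot,\cdot)_\B$ be the Hermitian product of covectors associated with $|\cdot|_\B$. For holomorphic $F$ write
\begin{equation}\label{defQ}
G|dF|_\B^2=\big(d(GF),dF\big)_\B+Q_G(dF).
\end{equation}
As the computation below shows, the second derivatives of $F$ cancel. Thus $Q_G$ is a function of a covector $\xi$, with $Q_G(\lambda\xi)=|\lambda|^2Q_G(\xi)$. It is complex-linear in $G$, and its definition is invariant under automorphisms. If $G$ generates $(\phi_t)$, then differentiating \eqref{schwarz} for $\phi=\phi_t$ at $t=0$ gives
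\begin{equation}\label{pos}
\Re Q_G\ge0.
\end{equation}

We compute $Q_G$ at the points $(z,0)$, writing $x:=\Re z$. The fields $2\rho\,\partial_z$ and $\sqrt\rho\,(\partial_{w_k}+2\bar w_k\partial_z)$ form an orthonormal frame, so
$$|dF|_\B^2=4\rho^2|F_z|^2+\rho\sum_k|F_{w_k}+2\bar w_kF_z|^2.$$
Denote the components of a covector in this frame by $\xi_0$ and $\xi'=(\xi_1,\dots,\xi_{n-1})$. At $w=0$ we have
\begin{multline*}
G|dF|_\B^2=4xa|F_z|^2+4x^2G(F_z)\overline{F_z}+\frac a2\sum_k|F_{w_k}|^2\\
+x\sum_k\big(G(F_{w_k})\overline{F_{w_k}}+2b_kF_{w_k}\overline{F_z}\big).
\end{multline*}
Substitute $G(F_z)=(GF)_z-a_zF_z-\sum_l(b_l)_zF_{w_l}$, and similarly for $G(F_{w_k})$. This gives
\begin{equation}\label{Q}
Q_G(\xi)=Q_0|\xi_0|^2+Q_1\bar\xi_0+Q_2\xi_0+Q_3,
\end{equation}
where
$$Q_0=\frac ax-a',\qquad Q_1=\frac f{\sqrt x}-2\sqrt x\,f',\qquad Q_2=-\frac g{2\sqrt x},\qquad Q_3=\frac{a|\xi'|^2}{2x}-h.$$
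Here $a=a(z,0)$, and $f,g,h$ are the following holomorphic functions of $z$, which depend on the parameter $\xi'$:
$$f:=\sum_lb_l(z,0)\xi_l,\qquad g:=\sum_k\frac{\partial a}{\partial w_k}(z,0)\bar\xi_k,\qquad h:=\sum_{k,l}\frac{\partial b_l}{\partial w_k}(z,0)\xi_l\bar\xi_k.$$
Since \eqref{pos} holds for all $\xi_0\in\C$, in the whole half-plane we have
\begin{equation}\label{CS}
\Re Q_0\ge0,\qquad\Re Q_3\ge0,\qquad|Q_1+\overline{Q_2}|^2\le4\Re Q_0\,\Re Q_3.
\end{equation}

At a critical point of $\log(|dF|_\B^2\,\delta)$, the quantity $Q_G(\xi)+G\log\delta$ with $\xi=dF/|dF|_\B$ is controlled by $d(GF)$. The next lemma shows that this quantity can be small near the sphere only if $G$ is almost complex-tangential along the corresponding radius. Its proof is related to the Julia--Wolff--Carath\'eodory estimates for generators in \cite{BS,AR}.

\begin{lemma}\label{radial}
Let $G\in\K$, and let $\xi$ be a unit covector at $\zeta_*\in\B$ such that
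$$|Q_G(\xi)+(G\log\delta)(\zeta_*)|\le1.$$
Then $|G\delta|\le C\delta^{1/4}$ on the segment $[0,\zeta_*]$.
\end{lemma}

\begin{proof}
After a unitary transformation, $\zeta_*$ has Siegel coordinates $(x_*,0)$ with $0<x_*\le1$. At the points $(x,0)$, $x>0$,
$$\delta=\frac{4x}{(1+x)^2},\qquad G\log\delta=\frac a{2x}-\frac a{1+x}=\frac{a\,(1-x)}{2x(1+x)}.$$
So it suffices to prove that $|a(x)|\le Cx^{1/4}$ on $I:=[x_*,1]$. We may assume $x_*\le1/2$. Define $f,g,h$ using the component $\xi'$ of the given covector. The values of $a,f,g,h$ and of their first derivatives at $1$ are bounded by $C$.

For $x\in I$ let $\Delta_x:=\{z:|z-x|<\frac23|z+x|\}$, and let $\Delta:=\bigcup_{x\in I}\Delta_x$. On $\Delta_x$ both $\Re z$ and $|z|$ are comparable to $x$.

\smallskip
\emph{Step 1. We have $|a|+|a'|\le C$ and $|\Re a|\le C\Re z$ on $\Delta$.}

Taking real parts in the hypothesis and using \eqref{pos}, we get $\Re a(x_*)\le6x_*$. The inequality $\Re Q_0\ge0$ says that $\Re a(x)/x$ is non-increasing. Hence $|\Re a(x)|\le Cx$ on $I$.

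It follows that the function $P$ in \eqref{slice} satisfies $\Re P(x)\le Cx$ on $[x_*,1/2]$. By Harnack's inequality, $\Re P\le C\Re z$ on $\Delta$. The Schwarz--Pick Lemma then gives $|P'|\le\Re P/\Re z\le C$ on $\Delta$. Therefore $P$, $a$ and $a'$ are bounded on $\Delta$, and the estimate of $\Re a$ extends from $I$ to $\Delta$.

\smallskip
\emph{Step 2. We have $|h(x_*)|\le Cx_*^{-3/4}$.}

By Step 1 and the hypothesis, $\Re Q_G(\xi)\le C$, and $\Re Q_0\le C$ on $\Delta$. By \eqref{Q} and \eqref{CS}, at the point $x_*$,
$$\big(\sqrt{\Re Q_3}-|\xi_0|\sqrt{\Re Q_0}\,\big)^2\le\Re Q_G(\xi).$$
Hence $\Re Q_3(x_*)\le C$. By Step 1 we can choose $C_1$ so that the harmonic function $u:=C_1-\Re h$ satisfies
$$1+\Re Q_3\le u\le C+\Re Q_3\quad\text{on }\Delta.$$
Thus $u>0$ on $\Delta$, $u(1)\le C$ and $u(x_*)\le C$.

The map $z\mapsto\frac32(z-x)/(z+x)$ takes $\Delta_x$ onto the unit disk, with derivative $3/(4x)$ at $x$. Carath\'eodory's inequality therefore gives
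$$|u'(x)|\le|h'(x)|\le\frac{3u(x)}{2x},\qquad x\in I.$$
Integrating from each end of $I$, we obtain
\begin{equation}\label{u}
u(x)\le C\min\{x^{-3/2},\,(x/x_*)^{3/2}\},\qquad x\in I.
\end{equation}
The two bounds agree at $x=\sqrt{x_*}$. Hence
$$|h(x_*)|\le C+\frac32\int_Iu(x)\,\frac{dx}x\le Cx_*^{-3/4}.$$

\smallskip
\emph{Step 3. We have $|Q_1(x_*)|+|Q_2(x_*)|\le Cx_*^{-3/4}$.}

Put
$$\Phi:=\sqrt{\Re z}\,(Q_1+\overline{Q_2})=f-(z+\bar z)f'-\bar g/2.$$
Let $x\in I$. By \eqref{CS}, \eqref{u} and Harnack's inequality in $\Delta_x$, we have $|\Phi|\le Cx^{-1/4}$ on the disk $|z-x|\le x/2$. The mean value of $\Phi$ over the boundary of this disk is $\Phi(x)-(x/2)^2f''(x)$. Hence $|f''(x)|\le Cx^{-9/4}$.

Integrating from $1$, we get $|f'(x)|\le Cx^{-5/4}$ and $|f(x)|\le Cx^{-1/4}$ on $I$. The bound on $\Phi$ now gives $|g(x)|\le Cx^{-1/4}$, and the claim follows.

\smallskip
\emph{Step 4. Conclusion.}
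By \eqref{Q} and Steps 1--3,
$$\Big|Q_G(\xi)+(G\log\delta)(\zeta_*)-\frac{a(x_*)}{x_*}\Big(|\xi_0|^2+\frac{|\xi'|^2}2+\frac12\Big)\Big|\le Cx_*^{-3/4}.$$
The hypothesis forces $|a(x_*)|\le Cx_*^{1/4}$. Since $|a'|\le C$ on $I$, we conclude that $|a(x)|\le Cx^{1/4}$ on $I$.
\end{proof}

\begin{lemma}\label{key}
There is $\kappa=\kappa(n)\in(0,1)$ with the following property. If $G\in\K$, $\beta(G)\le\kappa$, and $\xi$ is a unit covector at $(z,w)$ such that
$$|Q_G(\xi)+(G\log\delta)(z,w)|\le\kappa,$$
then $|1+z|\ge15$.
\end{lemma}

\begin{proof}
Suppose that for each $\kappa=1/j$ there is a counterexample $G_j$, $\xi_j$ at a point $\zeta_j\in\B$. Passing to a subsequence, we have $G_j\to\lambda V$ with $\lambda\ne0$, and $\zeta_j\to\zeta\in\overline\B\setminus\{-e_1\}$.

Assume first that $\zeta\in\B$. Then $Q_V(\xi)+V\log\delta=0$ at $\zeta$ for some unit covector $\xi$. By \eqref{Q} and the invariance of $V$ and $\rho$ under the maps $T_\sigma$, the number $Q_V(\xi)$ is real and at least $1/(2\rho)$. Since $V\log\delta=1/(2\rho)-1/(1+z)$, we get
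$$\Re\big(Q_V(\xi)+V\log\delta\big)\ge\frac1\rho-\frac1{|1+z|}>0,$$
a contradiction.

Assume now that $\zeta\in\Sp$. Apply Lemma~\ref{radial} to $G_j$, evaluate at $r\zeta_j$ and let $j\to\infty$. This gives
$$|\lambda|\,|(V\delta)(r\zeta)|\le C(1-r^2)^{1/4},\qquad0<r<1.$$
But $V\delta=2|1+z|^{-2}-\delta/(1+z)$ has a non-zero limit at every point of $\Sp\setminus\{-e_1\}$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{decay}}
The sphere is covered by finitely many unitary images of $H_{1/3}$. So it is enough to define $\Lambda$ and prove the assertions on $H_{1/3}$.

\smallskip
\emph{Step 1. Definition of $\Lambda$.}
The function $X\mapsto\|(D^{-1})^*X\|$ is continuous on $\K$ and equals $1/16$ wherever $\beta(X)=0$. Let $C_0\ge1$ be an upper bound for it. Decreasing $\kappa$ in Lemma~\ref{key}, we may assume that it is at most $1/8$ when $\beta(X)\le\kappa$.

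Fix $\sigma\in H_{1/3}$ and put $\mu_k:=\|G_{\sigma,k}\|$. By compactness, $\mu_0\ge c\|G\|$. Call $k\ge1$ \emph{good} if $\beta(G_{\sigma,k})\le\kappa$, and \emph{bad} otherwise. Let $\nu(k)$ be the number of bad indices in $[1,k]$. We have $\mu_k\ge8\mu_{k-1}$ for good $k$, and $\mu_k\ge\mu_{k-1}/C_0$ for all $k$. Hence
$$\mu_k\ge8^k(8C_0)^{-\nu(k)}\mu_0.$$

Choose $\theta_0\in(0,1/6]$ with $(8C_0)^{\theta_0}\le2$. Let $E_N$ be the sets of Proposition~\ref{LD} for $\theta:=\kappa\theta_0$, and put
$$N_0(\sigma):=\sup\big(\{0\}\cup\{N:\sigma\in E_N\}\big),\qquad\Lambda(\sigma):=2^{N_0(\sigma)}.$$
Then
\begin{equation}\label{count}
\nu(k)\le\theta_0k\quad\text{and}\quad\mu_k\ge4^k\mu_0\qquad\text{for all }k>N_0(\sigma).
\end{equation}

By Proposition~\ref{LD}, $m\{N_0\ge N\}\le Ce^{-cN}$, which gives the distribution estimate for $\Lambda$. Further, the $4^{-N}$-neighbourhood of $E_N$ in the gauge distance contains its Euclidean $c\,16^{-N}$-neighbourhood. Hence $E_N$ can be covered by at most $Ce^{-cN}16^{(2n-1)N}$ Euclidean balls of radius $16^{-N}$. Since $\{\Lambda=+\infty\}=\limsup E_N$, this set has dimension at most $2n-1-c/\log16$.

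\smallskip
\emph{Step 2. The gain at a good scale.}
We may assume that $N_0:=N_0(\sigma)$ is finite and that $F$ is not constant. Put
$$\Theta:=\frac{|dF|_\B}W\le1,\qquad\delta_k:=\delta\circ A_{\sigma,k}^{-1},\qquad S_k:=\max_\B\Theta^2\delta_k\in(0,1].$$
The maximum is attained because $\delta_k$ tends to zero at $\Sp$. At the point $A_{\sigma,k}(z,w)$ we have
\begin{equation}\label{ratio}
\frac{\delta_k}{\delta_{k-1}}=\frac{|16+z|^2}{16\,|1+z|^2}.
\end{equation}
This ratio never exceeds $16$, and it is at most $1/4$ if $|1+z|\ge15$. In particular, $S_k\le16S_{k-1}$ for all $k\ge1$.

Let $k$ be good, and let $A_{\sigma,k}(z,w)$ be a maximum point of $\Theta^2\delta_k$. At this point $\Theta\ge\sqrt{S_k}$ and $G\log(\Theta^2\delta_k)=0$. With $\xi:=dF/|dF|_\B$, formula \eqref{defQ} gives
$$|Q_G(\xi)+G\log\delta_k|\le\frac{|d(GF)|_\B}{|dF|_\B}+\frac{2|GW|}W\le\frac{3M}{\sqrt{S_k}}.$$
Pull this inequality back by $A_{\sigma,k}$ and divide by $\mu_k$. If $3M\le\kappa\mu_k\sqrt{S_k}$, then Lemma~\ref{key} applies to $G_{\sigma,k}/\mu_k$ and yields $|1+z|\ge15$. In that case $S_k\le S_{k-1}/4$ by \eqref{ratio}. Thus
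\begin{equation}\label{gain}
S_k\le\max\Big\{\frac{S_{k-1}}4,\ \Big(\frac{3M}{\kappa\mu_k}\Big)^2\Big\}\qquad\text{for every good }k.
\end{equation}

\smallskip
\emph{Step 3. Iteration.}
Put $L:=\max\{2^{N_0},\,3M/(\kappa\mu_0)\}$, so that $L\le C\Lambda(\sigma)M/\|G\|$. For $k\le N_0$ we have $S_k\le1\le L^24^{-k}$. For $k>N_0$, induction using $S_k\le16S_{k-1}$, \eqref{gain} and \eqref{count} gives
$$S_k\le L^2\,4^{-k}\,64^{\nu(k)}.$$
Since $\theta_0\le1/6$, we conclude that $S_k\le L^22^{-k}$ for all $k\ge0$.

Let $\zeta\in\Gamma_R(\sigma)$, and choose $k\ge0$ with $16^{-k-1}<\delta(\zeta)\le16^{-k}$. Let $o_k\in\B$ be the image of the origin under $A_{\sigma,k}$. Its Siegel coordinates differ from those of $\sigma$ by $(16^{-k},0)$. Hence $\delta(o_k)\ge c\,16^{-k}$ and $|o_k-\sigma|\le C16^{-k}$, and so
$$\delta_k(\zeta)=\frac{\delta(\zeta)\,\delta(o_k)}{|1-\langle\zeta,o_k\rangle|^2}\ge c_R.$$
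Therefore $\Theta(\zeta)^2\le C_RL^22^{-k}\le C_RL^2\delta(\zeta)^{1/4}$, which is \eqref{dec}.\qed

\subsection{Proof of Proposition~\ref{bloch} and Theorem~\ref{main}}
Both statements are trivial if $G=0$. Rescaling time, we assume that $\|G\|=1$.

\begin{proof}[Proof of Proposition~\ref{bloch}]
We have $\phi_{t+s}-\phi_t=(\phi_s-\id)\circ\phi_t$. So by \eqref{schwarz} we may assume that $t=0$ and $s\le1$. By \eqref{gen} and \eqref{gr}, along any trajectory $-2\delta\le d\delta/dt\le C/\delta$.

The upper bound gives $(\delta\circ\phi_s)^2\le\delta^2+Cs$. Hence, by \eqref{schwarz},
$$|d(\phi_s-\id)|_\B\le2(\delta^2+Cs)^{1/4}.$$
The lower bound, together with \eqref{gr}, gives $|\phi_s-\id|\le Cs\,\delta^{-3/2}$. On a Kobayashi ball of radius one, $\delta$ varies by a bounded factor. So Cauchy's estimate yields
$$|d(\phi_s-\id)|_\B\le Cs\,\delta^{-3/2}.$$
Use the first inequality where $\delta\le\sqrt s$ and the second elsewhere.
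\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E:=\{\Lambda=+\infty\}$, with $\Lambda$ given by Theorem~\ref{decay}, and fix $\sigma\notin E$. For $t\ge0$ and $0<s\le1$ put
$$F:=\frac1s\int_t^{t+s}\phi_u\,du.$$
Since $G\phi_u=\partial\phi_u/\partial u$, we have $GF=(\phi_{t+s}-\phi_t)/s$. By \eqref{schwarz} and Proposition~\ref{bloch},
$$|dF|_\B\le1,\qquad|d(GF)|_\B\le Cs^{-3/4},\qquad|d(F-\phi_t)|_\B\le Cs^{1/4}.$$
Apply Theorem~\ref{decay} with $W\equiv1$ to the components of $F$. In $\Gamma_R(\sigma)$ we get
$$|d\phi_t|_\B\le Cs^{1/4}+C_R\Lambda(\sigma)s^{-3/4}\delta^{1/8}.$$
At a given point $\zeta$ choose $s:=\delta(\zeta)^{1/8}$. Then
\begin{equation}\label{final}
\sup_{t\ge0}|d\phi_t|_\B\le C_R\Lambda(\sigma)\,\delta^{1/32}\qquad\text{in }\Gamma_R(\sigma).
\end{equation}

The vector $\sigma$ at the point $r\sigma$ has Kobayashi norm $1/(1-r^2)$. Integrating \eqref{final} along the radius therefore proves (i) for radial approach. Any $\zeta\in\Gamma_R(\sigma)$ lies within Kobayashi distance $C_R$ of $|\zeta|\sigma$. The geodesic joining these two points lies in $\Gamma_{R'}(\sigma)$ for some $R'=R'(R)$, and $\delta$ is comparable to $\delta(\zeta)$ on it. Integrating \eqref{final} along this geodesic completes the proof of (i).

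By \eqref{schwarz} and \eqref{gr}, $|\partial\phi_t/\partial t|=|G\phi_t|\le C|G|_\B\le C\delta^{-2}$. Together with (i), this gives
$$|\phi_{t+s}(\sigma)-\phi_t(\sigma)|\le C\Lambda(\sigma)(1-r^2)^{1/32}+Cs(1-r^2)^{-2},\qquad0\le r<1.$$
For $s\le1$ choose $1-r^2=s^{32/65}$. This proves (ii), with exponent $1/65$.

Finally, the convergence in (i) is uniform in $t\in[0,+\infty)$, so the limits $r\to1$ and $t\to+\infty$ can be interchanged. This proves (iii).
\end{proof}

\section{Examples in dimension $n\ge2$}

The examples use trajectories that travel a long way close to the real sphere $\Sigma:=\Sp\cap\R^n$, the classical complex-tangential peak set. For $s=x+iy$ with $x\ge0$ put
$$\psi(s):=\frac s{(1+s)^2},\qquad\chi(s):=\frac1{(1+s)^2}.$$
A direct computation gives
$$\Re\psi=\frac{x(1+x)^2+(2+x)y^2}{|1+s|^4},\qquad|\Im\chi|=\frac{2(1+x)|y|}{|1+s|^4}.$$
Consequently,
\begin{equation}\label{psi}
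\Re\psi\ge\sqrt{2x}\,|\Im\chi|,\qquad\Re\psi\ge x|\chi|,\qquad\Re\psi\ge2|s\chi|^2.
\end{equation}

\subsection{Failure of Theorem~\ref{C}}

\begin{example}\label{ex}
\emph{There is a semigroup with Denjoy--Wolff point $\tau=-e_1$ such that for every $t>0$ the map $\phi_t$ has no radial limit at any point of $\Sigma\setminus\{\tau\}$, has no unrestricted limit at $\tau$, and satisfies $\sup_\B|\phi_t-\id|=2$.}

Use the coordinates $(u,w)$, where $u:=z-\sum_lw_l^2$. In them $\rho=\Re u-2|\Im w|^2$ and $\Sigma\setminus\{\tau\}=\{0\}\times\R^{n-1}$. Let $(v_j)_{j\ge0}$ be dense in $\R^{n-1}$, with $v_0=0\ne v_1$. Consider the system $\dot u=a(u)$, $\dot w=b(u)$, where
$$a(u):=2\sum_{j\ge1}|v_j-v_{j-1}|\sqrt{\epsilon_j}\,\psi(u/\epsilon_j),\qquad b(u):=\sum_{j\ge1}(v_j-v_{j-1})\chi(u/\epsilon_j).$$

The numbers $\epsilon_j>0$ are chosen inductively. The partial sums $a_j$, $b_j$ are holomorphic near $0$, with $a_j(0)=0$, $b_j(0)=v_j$, and $a_j>0$ on $(0,+\infty)$. So there are $0<x_j<x_j'<1/j$ such that
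\begin{equation}\label{slow}
\max_{[x_j,x_j']}|b_j-v_j|<\frac1j,\qquad\int_{x_j}^{x_j'}\frac{dx}{a_j(x)}>j.
\end{equation}
As $\epsilon\to0$, both $\psi(u/\epsilon)$ and $\chi(u/\epsilon)$ tend to zero locally uniformly in $\{\Re u>0\}$. Hence the subsequent $\epsilon$'s can be taken so small that both series converge locally uniformly and all the inequalities \eqref{slow} remain true with $a,b$ in place of $a_j,b_j$.

Since $\Re a>0$, the function $a$ generates a semigroup in the right half-plane (see \cite{BCDbook}). So the solutions of our system exist for all $t\ge0$. Where $\rho>0$ we have $|\Im w|<\sqrt{\Re u/2}$, and \eqref{psi} gives
$$\dot\rho\ge\Re a-4|\Im w|\,|\Im b|\ge\Re a-2\sqrt{2\Re u}\,|\Im b|\ge0.$$
Thus the system defines a semigroup in $\B$. Along real trajectories $\rho=u\to+\infty$, so its Denjoy--Wolff point is $\tau$.

Fix $t>0$ and $w\in\R^{n-1}$. By \eqref{slow}, for $j\ge t$ the point $\phi_t(x_j,w)$ lies within $(1+t)/j$ of $(0,w+tv_j)$. Hence the cluster set of $\phi_t$ along the non-tangential curve $x\mapsto(x,w)$, $x\to+0$, contains all of $\Sigma$. By the Lindel\"of--\v Cirka theorem \cite[\S8.4]{Rudin}, a bounded holomorphic function with a radial limit has the same limit along non-tangential curves. So $\phi_t$ has no radial limit at $(0,w)$. The other two claims follow because $\Sigma=-\Sigma$ and $\tau$ is a limit point of $\Sigma\setminus\{\tau\}$.
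\end{example}

\subsection{Generic semigroups}
By Theorem~\ref{A}, the cone $\Gen$ is completely metrizable in the topology of locally uniform convergence.

\begin{theorem}\label{generic}
Let $n\ge2$. For every $G$ in a dense $G_\delta$-subset of $\Gen$ there is a dense $G_\delta$-subset of $\Sp$, containing $\Sigma$, at whose points none of the maps $\phi_t$, $t>0$, has a radial limit. In particular, these maps have no unrestricted limit at any point of $\Sp$.
\end{theorem}

\begin{proof}
For $e\in\Sigma$ and $N\ge2$, let $U(e,N)$ be the set of $G\in\Gen$ for which there is $r\in(1-1/N,1)$ such that
\begin{equation}\label{U}
|\phi_t(r\sigma)-e|<1/N\quad\text{for all }t\in[1/N,N]\text{ and all }\sigma\in\Sigma\text{ with }|\sigma+e|\ge1/N.
\end{equation}
This set is open, since solutions depend continuously on the vector field. We show that it is dense.

A field holomorphic near $\overline\B$ with $\Re\langle G,\zeta\rangle<0$ on $\Sp$ is a generator. As $\Gen$ is closed, the same is true for the non-strict inequality. The strictly inward fields are dense in $\Gen$. Indeed, write $G=G'+G''$ with $G'(\zeta):=G(0)-\langle\zeta,G(0)\rangle\zeta$. By \eqref{gen}, the fields $G'(\zeta)+G''(r\zeta)-(1-r)\zeta$ point strictly inward, and they tend to $G$ as $r\to1$. So it suffices to approximate a strictly inward field $G$.

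Write $\zeta\cdot\eta:=\sum_j\zeta_j\eta_j$. For $0<\epsilon<1$ and $A,B>0$ put
\begin{gather*}
s:=\frac{1-\zeta\cdot\zeta}\epsilon,\qquad X:=(\zeta\cdot\zeta)e-(e\cdot\zeta)\zeta,\\
G_\epsilon:=s^2\chi(s)G-A\psi(s)\zeta+B\chi(s)X.
\end{gather*}
The field $G_\epsilon$ is holomorphic near $\overline\B$, and $G_\epsilon\to G$ locally uniformly in $\B$ as $\epsilon\to0$. We estimate it on $\Sp$, where $\epsilon\Re s=2|\Im\zeta|^2$.

Since $s^2\chi(s)\to1$ as $s\to\infty$, we have $\Re\langle s^2\chi(s)G,\zeta\rangle\le0$ for $|s|\ge R$, with $R$ depending only on $G$. For $|s|\le R$, \eqref{psi} gives $|s^2\chi|\le(1+R)^2\Re\psi$. Hence $\Re\langle s^2\chi(s)G,\zeta\rangle\le C_G\Re\psi(s)$ on all of $\Sp$.

Next, $X\cdot\zeta=0$, so $\langle X,\zeta\rangle=-2iX\cdot\Im\zeta$. As $X$ has real coefficients,
$$|\Re\langle X,\zeta\rangle|\le C\epsilon\Re s,\qquad|\Im\langle X,\zeta\rangle|\le C\sqrt{\epsilon\Re s}.$$
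By \eqref{psi}, $\Re\langle\chi(s)X,\zeta\rangle\le C\sqrt\epsilon\,\Re\psi(s)$. Taking $A:=C_G+1$, we conclude that for any $B$ we have $G_\epsilon\in\Gen$ for all small $\epsilon$.

On $\Sigma$ we have $s=0$ and $G_\epsilon=B\big(e-(e\cdot\zeta)\zeta\big)$. This field is tangent to $\Sigma$, and its flow carries compact subsets of $\Sigma\setminus\{-e\}$ uniformly to $e$. So for $B$ large, independently of $\epsilon$, condition \eqref{U} holds with $r=1$, and hence for $r$ close to $1$. Thus $G_\epsilon\in U(e,N)$ for small $\epsilon$, which proves density.

Now choose countably many unitary images of $\Sigma$, including $\Sigma$ itself, whose union is dense in $\Sp$. On each of them choose a countable dense set of points $e$. By Baire's theorem, the intersection of all the corresponding sets $U(e,N)$ is a dense $G_\delta$-subset of $\Gen$. Let $G$ belong to it.

Let $O_N$ be the set of $\sigma\in\Sp$ for which there are $r,r'\in(1-1/N,1)$ with
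$$|\phi_t(r\sigma)-\phi_t(r'\sigma)|>1\qquad\text{for all }t\in[1/N,N].$$
This set is open. It contains every point $\sigma$ of the chosen spheres: apply \eqref{U}, with a large index, to two points $e,e'\ne-\sigma$ with $|e-e'|>1$. Hence $\bigcap_NO_N$ is the required subset of $\Sp$.
\end{proof}

\section{A remark on starlike mappings}\label{Sstar}

A univalent holomorphic map $h:\B\to\C^n$ with $h(0)=0$ and $dh_0=\id$ is \emph{starlike} if $h(\B)$ is starlike with respect to the origin. Such a map linearizes the semigroup $\phi_t:=h^{-1}(e^{-t}h)$. In the disk, all univalent functions belong to $H^p$ for $p<1/2$ by Prawitz's theorem, and have finite angular limits outside a set of capacity zero by Beurling's theorem. Theorem~\ref{decay} yields counterparts of both facts for starlike mappings of the ball.

\begin{theorem}
There is $p=p(n)>0$ such that every starlike mapping $h$ of $\B$ satisfies
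$$\int_\Sp\sup_{0<r<1}|h(r\sigma)|^p\,dm(\sigma)\le C.$$
Moreover, $h$ has finite admissible limits outside a set of dimension at most $2n-1-\varepsilon_n$.
\end{theorem}

\begin{proof}
By the growth theorem of Barnard, FitzGerald and Gong \cite{BFG},
$$\frac{|\zeta|}{(1+|\zeta|)^2}\le|h(\zeta)|\le\frac{|\zeta|}{(1-|\zeta|)^2}.$$
In particular, $|dh|_\B\le C$ for $|\zeta|\le1/2$. If $|\zeta|>1/2$, choose $t$ with $|\phi_t(\zeta)|=1/2$. Since $h=e^th\circ\phi_t$, inequality \eqref{schwarz} gives $|dh|_\B(\zeta)\le Ce^t\le C|h(\zeta)|$. Therefore
$$|dh|_\B\le W:=C_1(1+|h|^2)^{1/2}$$
for a suitable constant $C_1=C_1(n)$. In particular, $\log W$ is Lipschitz in the Kobayashi metric.

The generator $G$ of $(\phi_t)$ satisfies $Gh=-h$. Hence $|d(Gh)|_\B\le W$ and $|GW|\le W$. Also $\|G\|\ge1/2$, because $dG_0=-\id$. Theorem~\ref{decay}, applied to the components of $h$ with $M:=2\|G\|$, gives
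\begin{equation}\label{star}
|dh|_\B\le W\min\{1,\,C_R\Lambda(\sigma)\delta^{1/8}\}\qquad\text{in }\Gamma_R(\sigma).
\end{equation}
Consequently,
$$\log W(r\sigma)\le C+C\int_0^1\min\{1,\,\Lambda(\sigma)x^{1/8}\}\,\frac{dx}x\le C+C\log\Lambda(\sigma).$$
The integral bound now follows from the distribution estimate for $\Lambda$.

If $\Lambda(\sigma)$ is finite, then $W$ is bounded on the radius, and hence on each $\Gamma_R(\sigma)$. Then \eqref{star} yields a finite admissible limit, exactly as in the proof of Theorem~\ref{main}\,(i).
\end{proof}

\end{document}
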